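# A geometric criterion for the existence of zeta elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah reduced the horizontal norm relations of an Euler system to a local hypothesis, which has to be checked at each prime by double coset computations. We show that one condition on Borel stabilizers, independent of the prime, implies this hypothesis at every unramified place, split or inert. Neither sphericity nor multiplicity one is assumed. The condition is also necessary for the relations to hold at almost all places. We verify it in several families, including the unitary Friedberg–Jacquet and Gan–Gross–Prasad cycles of every rank. We also prove that the Euler factor is optimal under one further condition.

## 1. Introduction

### 1.1. The local problem

Let $F/\mathbb Q_\ell$ be finite, with integers $O$, uniformizer $\varpi$ and residue field $k$ of order $q$. Let $F^u$ be the maximal unramified extension, with integers $O^u$ and Frobenius $\sigma$. Reductive groups are connected. Fix the following data.

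- A reductive $O$-group $G$ with Borel subgroup $B=TN$. Put $K=G(O)$, $K^u=G(O^u)$ and $\Lambda=X_*(T)^\sigma$.
- A one-dimensional $O$-torus $C$, with splitting field $E$ of degree $d\in\{1,2\}$. Put $\Delta=|C(k)|$. Thus $\Delta=q-1$ in the *split* case, $\Delta=q+1$ in the *inert* case, and always $q^d\equiv1\pmod\Delta$.
- A homomorphism $\nu:G\to C$. Let $\bar\nu:K\to C(k)$ be its reduction and $K_1=\ker\bar\nu$.
- A minuscule geometric cocharacter $\mu$ of $G$, with conjugacy class defined over $E$, such that $\nu\circ\mu$ is an isomorphism.
- A quasi-affine $F$-variety $X$ with a right $G$-action.

Subscripts denote stabilizers and superscripts denote fixed loci.

Let $R\supset\mathbb Z[1/q]$ be a domain. The spherical Hecke algebra $\mathcal H_R$ acts on $C_c^\infty(X(F),R)^K$ by
$$(f\Phi)(x)=\sum_{g\in G(F)/K}f(g)\Phi(xg).$$
We say that $f$ *satisfies the norm relation for* $\Phi$ if $f\Phi$ is the trace of a $K_1$-invariant element of $C_c^\infty(X(F),R)$. By [S1, §3.5], this is equivalent to
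$$(f\Phi)(x)\in|\bar\nu(K_x)|\,R\qquad\text{for all }x\in X(F).\tag{1}$$
Shah's hypothesis is a special case of (1), as we check in §6.

We use the unnormalized Satake transform
$$\mathcal S_Gf=\sum_{n\varpi^\lambda K\in G(F)/K}f(n\varpi^\lambda)\,e^\lambda\in R[\Lambda]\qquad(n\in N(F)).$$
Let $\Theta(T)$ be the set of geometric cocharacters of $T$ conjugate to $\mu$. For $\theta\in\Theta(T)$, let $r(\theta)$ be the least positive multiple of $d$ with $\sigma^{r(\theta)}\theta=\theta$. Put
$$\mathrm N\theta=\sum_{i=0}^{r(\theta)-1}\sigma^i\theta,\qquad \mathcal E_T=\prod_{\theta\in\Theta(T)/\langle\sigma^d\rangle}(1-e^{\mathrm N\theta}).$$

Let $2\rho$ be the sum of the positive roots, and fix an integer $c\equiv\langle2\rho,\mu\rangle\pmod 2$. The *Hecke polynomial* $\mathfrak H$ of [S1, §4.7] has normalized Satake transform
$$\det\big(1-q^{-dc/2}(\hat t\rtimes\sigma)^d\mid V_\mu\big)=\prod_{\theta\in\Theta(T)/\langle\sigma^d\rangle}\big(1-q^{-c\,r(\theta)/2}e^{\mathrm N\theta}\big).$$
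No signs occur on the right, because the $\theta$-line of $V_\mu$ is obtained from the highest weight line by the Tits lift of a $\sigma^{r(\theta)}$-fixed Weyl element. In applications $G=G_0\times C$, and the $C$-component of $\mu$ supplies the Frobenius variable.

Passing to $\mathcal S_G$ changes the coefficient of $e^{\mathrm N\theta}$ to $q^{r(\theta)(\langle2\rho,\theta\rangle-c)/2}$, an integral power of $q^d$. Also $\mathcal S_G$ is triangular with powers of $q$ on the diagonal. Hence
$$\mathfrak H\in\mathcal H_{\mathbb Z[1/q]},\qquad \mathcal S_G\mathfrak H\equiv\mathcal E_T\pmod\Delta.\tag{2}$$

### 1.2. Previous results

Shah's main theorems [S1, Theorems A–D] construct norm-compatible classes *assuming* the local relation. He verifies it for $\mathrm{GU}(1,2m-1)$ at split primes and for $\mathrm{GSp}_4$, strengthening [GS] and [LSZ]. At inert primes he treats $m=2$ in odd residue characteristic and leaves general $m$ to later work. In [S2] he treats the non-spherical $\mathrm{GSp}_6$ case by a long computation, and suggests that a conceptual proof should exist.

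The most general existence theorem I know is due to Cai–Fan–Lai [CFL]. It concerns split groups and smooth affine spherical varieties satisfying further hypotheses, with $\Delta=q-1$. They treat one non-split family separately. Their Eisenstein cases are conditional on a mixed characteristic version of results of Sakellaridis–Wang, and their method does not cover the $\mathrm{GSp}_4$ and $\mathrm{GSp}_6$ cases above.

Lai–Skinner [LS] treat Gan–Gross–Prasad cycles at split primes. For $\mathrm{GSp}_4\times\mathrm{GL}_2$ see [HJS, G3]. Cornut [Co] and Boumasmoud [Bo] obtained inert relations using a Hecke action that differs in general from the geometric one [S3]. According to [S1, §1.3], Cornut has indicated that this can be repaired.

Groutides [G1, G2] proved Loeffler's conjecture that the Euler factor is optimal modulo $q-1$, for $\mathrm{GL}_2\times\mathrm{GL}_2$ and in the Asai case.

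### 1.3. New results

Consider the following condition.

> **(B)** For every geometric point $x$ of $X$ and every geometric Borel subgroup $B'$ of $G$, either $\nu$ is trivial on $B'_x$, or $B'_x$ contains a conjugate of $\mu$.

This is a first-order statement about the data over an algebraically closed field. It is therefore unchanged by extending that field, and it does not depend on the rational form.

Call $\Phi\in C_c^\infty(X(F),R)$ *stable* if $\Phi(x)=\Phi(x')$ whenever $x,x'\in X(F)$ and $x'\in xK^u$. For example, $1_{X(O)}$ is stable for every $G$-equivariant integral model of $X$.

**Theorem 1 (existence).** *Assume (B). Let $\Phi$ be stable, and let $f\in\mathcal H_R$ satisfy $\mathcal S_Gf\in(\mathcal E_T,\Delta)$. Then for every $x\in X(F)$, either $\bar\nu(K_x)=1$ or $(f\Phi)(x)\in\Delta R$. In particular, $\mathfrak H$ satisfies the norm relation for $\Phi$.*

**Theorem 2 (necessity and optimality).** *Let the data be defined over a number field $\mathsf F$, with $X$ affine. Choose integral models away from finitely many places, and put $\Phi_v=1_{X(O_v)}$.*

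*(a) Condition (B) holds if and only if $\mathfrak H_v$ satisfies the norm relation for $\Phi_v$ over $\mathbb Z[1/q_v]$ for almost all $v$. If (B) fails, then for some prime $p$ the relation fails over $\mathbb Z_p$ on a set of places of positive density.*

*(b) Assume (B), and assume that some $B'_x$ has the image of a conjugate of $\mu$ as a maximal torus. Then there is a finite extension $\mathsf F'/\mathsf F$ such that, for almost all $v$ completely split in $\mathsf F'$,*
$$\{f\in\mathcal H_R: f\text{ satisfies the norm relation for }\Phi_v\}=(\mathfrak H_v,\ q_v-1).$$

**Theorem 3 (zeta elements).** *Let $H\subset G$ be a closed reductive $O$-subgroup and $Y$ a representation of $H$ over $O$. If $X=Y\times^HG$ satisfies (B), then a zeta element in the sense of [S1] exists for $(1_{Y(O)},\mathfrak H,K_1)$.*

*Condition (B) holds for every form of the following data. Here $G=G_0\times\mathbb G_m$, and $H$ maps to the second factor by $\nu$.*

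| | $H$ | $G_0$ | $Y$ | $\nu$ |
|---|---|---|---|---|
| (i) | $\mathrm{GL}_m\times\mathrm{GL}_m$ | $\mathrm{GL}_{2m}$ | $0$ | $\det h_2/\det h_1$ |
| (ii) | $\mathrm{GL}_n$ | $\mathrm{GL}_n\times\mathrm{GL}_{n+1}$ | $0$ | $\det$ |
| (iii) | $\mathrm{GL}_n$ | $\mathrm{GL}_n\times\mathrm{GL}_n$ | standard | $\det$ |
| (iv) | $\mathrm{GL}_n$ | $\mathrm{SO}_{2n+1}$ | $0$ | $\det$ |
| (v) | $\mathrm{GL}_2^{\boxtimes r}$, $r\le3$ | $\mathrm{GSp}_{2r}$ | $*$ | similitude |
| (vi) | $\mathrm{GL}_2\boxtimes\mathrm{GL}_2$ | $\mathrm{GSp}_4\boxtimes\mathrm{GL}_2$ | $*$ | similitude |
| (vii) | $\mathrm{GSp}_{2n}$ | $\mathrm{GL}_{2n}\times\mathbb G_m$ | $*$ | similitude |

*The symbol $\boxtimes$ means equal similitudes, and $*$ is any sum of standard representations of the factors of $H$. In (i)–(iv), $\mu=\mathrm{diag}(t,1,\dots,1)$ in the first factor of $H$. In (v)–(vii), $\mu$ is the Siegel cocharacter.*

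An extra central factor common to $H$ and $G_0$ and killed by $\nu$, such as a unitary similitude, does not affect (B) in (i) and (ii).

Thus the local hypotheses of Shah's Theorems A–C can be replaced by (B). For every Mackey pushforward into a cohomological Mackey functor over $\mathbb Z_p$, his gluing theorem [S1, §3.4] then gives classes $y_{\mathfrak n}$ with
$$\mathrm{pr}_*(y_{\mathfrak nv})=\mathfrak H_{v,*}(y_{\mathfrak n}).$$
Here $\mathfrak n$ runs over squarefree products of unramified places prime to $p$, and $y_1$ is the given bottom class.

Row (i) settles the inert case for $\mathrm{GU}(1,2m-1)$ for all $m$ and all residue characteristics. Rows (ii) and (iv) give inert relations for the geometric Hecke action in every rank. Row (v) gives a short proof of the main local theorem of [S2]. Row (vii) includes $\mathrm{GSp}_{2n}\subset\mathrm{GU}(n,n)$; Shah announces joint work on $\mathrm{GU}(2,2)$ in [S2]. Theorem 2(b) applies to (ii) and (iii), and to (v) and (vi) when $Y\neq0$.

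Nothing is claimed here about the non-vanishing of the classes.

**Method.** If $\bar\nu(K_x)\ne1$, we show that $x$ is fixed by an integral torus isogenous to $C$. Modulo $\Delta$, the Hecke operator can then be restricted to the centralizer of that torus. On the fixed locus, every horocycle integral is killed by one factor of the Euler product.

The restriction step is a torus version of the Brauer homomorphism of Treumann–Venkatesh [TV]. The formulation by functions on $X$ follows [LS, CFL]. Horocycle integrals on spherical varieties are studied in [SV].

## 2. Horocycle integrals

Let $A$ be any $\mathbb Z[1/q]$-algebra. We use two theorems of Rosenlicht [Ro]. Orbits of a unipotent group on a quasi-affine variety are closed. Every action has a geometric quotient on some dense invariant open subset.

For $y\in X(F)$ we have $(yN)(F)=yN(F)$, since $H^1(F,N_y)=1$. The orbit has an invariant volume form, unique up to a scalar. Normalize the associated measure so that $yN(O)$ has volume $1$. It takes values in $\mathbb Z[1/q]$ on compact open sets, because $N(F)$ is an increasing union of pro-$\ell$ groups. Integration over the closed set $yN(F)$ gives an $N(F)$-invariant functional
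$$I_y:C_c^\infty(X(F),A)\to A.$$

Let $T(y)$ be the stabilizer of $yN$ in $T$. It is the image of $B_y$ in $T$. It scales the volume form by an algebraic character, so there is a character $\chi_y$ of $T(y)$, defined over $F$, with
$$I_y(t\Psi)=|\chi_y(t)|\,I_y(\Psi)\qquad(t\in T(y)(F)).\tag{3}$$
Let $e^\lambda$ act on functions as $\varpi^\lambda$. For $K$-invariant $\Psi$, the definition of $\mathcal S_G$ gives
$$I_y\big(t\,(f\Psi)\big)=I_y\big(t\,(\mathcal S_Gf)\Psi\big)\qquad(t\in T(F)).\tag{4}$$

**Lemma 4.** *Let $\omega:G(F)\to A^\times$ be a smooth character trivial on $N(F)$. Suppose $\Psi\in C_c^\infty(X(F),A)$ transforms under $K$ by $\omega$, and $I_y(\Psi)=0$ for all $y\in X(F)$. Then $\Psi=0$.*

*Proof.* Write $e_{N'}$ for averaging over a compact open subgroup $N'\subset N(F)$. If $e_{N'}\Psi$ vanishes on an $N(F)$-stable set, the same holds for all larger $N'$.

We claim that for each closed $N$-stable $Z\subset X$, some $e_{N'}\Psi$ vanishes on $Z(F)$. Choose a nonempty invariant open $U\subset Z$ with a geometric quotient $\pi:U\to Q$. Averaging does not change the integrals $I_y$. So by Noetherian induction we may assume that $\Psi|_{Z(F)}$ has compact support in $U(F)$.

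Each nonempty fibre of $U(F)\to Q(F)$ is an orbit $yN(F)$. Take $N'$ so large that $yN'$ contains the support of $\Psi$ on this fibre. Then $e_{N'}\Psi$ vanishes on the fibre, since $I_y(\Psi)=0$. Its support in $U(F)$ is compact, so it vanishes above a neighbourhood of $\pi(y)$. Finitely many such neighbourhoods cover the image of the support of $\Psi|_{U(F)}$. This proves the claim.

Hence $e_{N'}\Psi=0$ for some $N'$. We finish with the standard Iwahori argument, as in [Ca]. After twisting the representation by $\omega^{-1}$, the vector $\Psi$ is fixed by the Iwahori subgroup $\mathcal I$ attached to $B$. Choose $t=\varpi^\lambda$ with $\lambda$ dominant and $N'\subset t^{-1}N(O)t$. Then
$$[\mathcal It\mathcal I]\Psi=[N(O):tN(O)t^{-1}]\;t\,e_{t^{-1}N(O)t}\Psi=0.$$
By the Iwahori–Matsumoto relations, $[\mathcal It\mathcal I]$ is invertible over $\mathbb Z[1/q]$. So $\Psi=0$. ∎

**Lemma 5.** *Assume (B), and work over $\bar F$. Let $D$ be a closed subgroup of a torus of $G$ with $\nu(D)\ne1$. Let $B_M=T_MN_M$ be a Borel subgroup of $M=Z_G(D)^0$. For every $y\in X^D$, some $\theta\in\Theta(T_M)$ preserves $yN_M$.*

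*Proof.* The group $D$ is central in $M$, so $D\subset T_M$. Choose a Borel subgroup $B'=T_MN'$ of $G$ containing $B_M$. Then $N'^D=N_M$.

Since $D\subset B'_y$, condition (B) gives a conjugate of $\mu$ in $B'_y$. Its projection $\theta$ to $T_M$ lies in $\Theta(T_M)$ and preserves $yN'$. It commutes with $D$, so it preserves $(yN')^D$.

It remains to see that $(yN')^D=yN_M$. If $D$ fixes $yn$, then $D$ and $nDn^{-1}$ are both complements to the unipotent group $N'_y$ in $DN'_y$. Hence $nDn^{-1}=uDu^{-1}$ for some $u\in N'_y$. Now $u^{-1}n\in N'$ normalizes $D$, so it centralizes $D$. Thus $yn=yu^{-1}n\in yN_M$. ∎

## 3. Integral tori in stabilizers

**Proposition 6.** *Assume (B). Let $x\in X(F)$ satisfy $\bar\nu(K_x)\neq1$. Then there is an $O$-homomorphism $j:C\to G$, with $\nu\circ j$ nontrivial, whose generic fibre fixes $x$.*

*Proof. Step 1.* The compact group $K_x$ has an open normal pro-$\ell$ subgroup, and $\ell\nmid\Delta$. So it contains an element $s$ of finite order prime to $\ell$ with $\nu(s)\ne1$.

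Over some finite unramified extension $F_0\supset E$, the element $s$ lies in a split maximal torus of $G_{O_{F_0}}$. Indeed, we can conjugate its semisimple reduction into $T$. By the Schur–Zassenhaus theorem, $s$ is then conjugate to the Teichmüller lift of its reduction.

The centralizer of $s$ is smooth over $O_{F_0}$. Its identity component $M$ is a split reductive group, whose roots are the roots of $G$ trivial on $s$.

*Step 2.* Let $F'/F_0$ be finite unramified, with integers $O'$ and residue field $k'$. We claim that $M(O')_x$ surjects onto $C(k')$.

If not, choose a nontrivial complex character $\chi$ of $C(k')$ killing its image. Inflate $\chi$ to $C(O')$, extend it to $C(F')$, and put $\omega=\chi\circ\nu$. The function $x\kappa\mapsto\omega(\kappa)$ is well defined on the compact set $xM(O')$. Extend it to an element of $C_c^\infty(X^s(F'),\mathbb C)$ and project to the $\omega$-isotypic part for $M(O')$. This gives a nonzero function $\Psi$.

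For $y\in X^s(F')$, take $\theta$ as in Lemma 5 with $D=\langle s\rangle$. Formula (3) for $M$ gives
$$\omega(\theta(u))\,I_y(\Psi)=I_y(\theta(u)\Psi)=I_y(\Psi)\qquad(u\in O'^\times).$$
Since $\nu\circ\theta$ is an isomorphism, $\omega\circ\theta$ is nontrivial on $O'^\times$. So $I_y(\Psi)=0$ for all $y$. This contradicts Lemma 4 for $M$ acting on $X^s$.

*Step 3.* Apply group smoothening [BLR, §7.1, Theorem 5] to the closure in $G$ of the stabilizer of $x$. It gives a smooth affine $O$-group $\mathcal J\to G$, whose generic fibre is that stabilizer, with $\mathcal J(O^u)=K^u_x$.

By Step 2, $\mathcal J_k\to C_k$ is surjective. Hence a maximal $k$-torus of $\mathcal J_k^0$ surjects onto $C_k$. Surjections of tori split up to isogeny, so there is a homomorphism $C_k\to\mathcal J_k$ on which $\nu$ is nontrivial.

The scheme of homomorphisms from a torus to a smooth affine group is smooth [SGA3, XI, 4.2]. By Hensel's lemma our homomorphism lifts to $C\to\mathcal J$. Compose it with $\mathcal J\to G$. ∎

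## 4. Localization modulo $\Delta$

Let $j:C\to G$ be any $O$-homomorphism, and let $M=Z_G(j)$, a reductive $O$-group. Let $\Gamma\cong C(\bar k)$ be the prime-to-$\ell$ torsion subgroup of $C(O^u)$. It acts through $j$ on $G(F^u)/K^u$. By Lang's theorem, the $\sigma$-fixed points of this set are $G(F)/K$, and likewise for $M$.

**Lemma 7.** *Let $a$ be a finitely supported function from $G(F)/K$ to an abelian group. Suppose it takes equal values on cosets in the same $\Gamma$-orbit. Then*
$$\sum_{G(F)/K}a\equiv\sum_{M(F)/M(O)}a\pmod\Delta.$$

*Proof.* Over $O^u$, identify $C$ with $\mathbb G_m$. Let $MU$ be the parabolic subgroup whose radical $U$ is contracted by $j(z)$ as $z\to0$. Every coset has the form $muK^u$. It is fixed by $z\in\Gamma$ exactly when
$$u^{-1}j(z)\,u\,j(z)^{-1}\in K^u.$$
The coordinates of this element are polynomials in $z$. The elements of $\Gamma$ have distinct residues. So if these polynomials are integral at infinitely many $z\in\Gamma$, Lagrange interpolation shows that their coefficients are integral. Setting $z=0$ then gives $u\in K^u$.

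Thus a point of $G(F)/K$ outside $M(F)/M(O)$ has a finite stabilizer $\Gamma_0$. Its orbit is $\sigma$-equivariantly isomorphic to $\Gamma/\Gamma_0$, and hence to $\Gamma$ by $z\mapsto z^{|\Gamma_0|}$. So the orbit contains exactly $|\Gamma^\sigma|=\Delta$ points of $G(F)/K$. ∎

By the Cartan decomposition, two elements of $G(F)$ in the same $K^u$-double coset lie in the same $K$-double coset. So Lemma 7 applies to $a(g)=f(g)\Phi(yg)$ when $\Phi$ is stable and $j$ fixes $y$. It gives
$$f\Phi\equiv(f|_M)\,\Phi\pmod\Delta\qquad\text{on }X^j(F).\tag{5}$$
If $G$ is split, take instead a regular cocharacter $j:\mathbb G_m\to T$ and $a(n\varpi^\lambda)=f(n\varpi^\lambda)e^\lambda$. This gives the known congruence
$$\mathcal S_Gf\equiv\sum_\lambda f(\varpi^\lambda)e^\lambda\pmod{q-1}.\tag{6}$$

Choose a Borel subgroup $B_M=T_MN_M$ of $M$ over $O$. Define $\mathcal E_{T_M}$ as in §1.1, using all $G$-conjugates of $\mu$ in $T_M$. In the inert case $T_M$ need not be conjugate to $T$ over $F$.

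**Lemma 8.** *If $\mathcal S_Gf\in(\mathcal E_T,\Delta)$, then $\mathcal S_M(f|_M)\in(\mathcal E_{T_M},\Delta)$.*

*Proof.* Let $S$ be the maximal split subtorus of $T_M$, and put $L=Z_G(S)$. Then $L\cap M=T_M$. A generic $B_M$-dominant cocharacter of $S$ defines a parabolic subgroup $Q=LU$ of $G$ with $N_M\subset U$. All Borel pairs over $O$ are $K$-conjugate, so we may assume $T\subset L$ and $B\subset Q$.

Let $\pi:Q\to L^{ab}=L/L^{der}$ be the projection. For $g\in bK^u$ with $b\in Q(F^u)$, let $h(g)$ be the class of $\pi(b)$ in
$$L^{ab}(F^u)/L^{ab}(O^u)=X_*(L^{ab}).$$
The function $h$ is $\Gamma$-invariant, because $j(\Gamma)\subset L(O^u)$. For both $(N,T)$ and $(N_M,T_M)$ we have $h(n\varpi^\lambda)=\pi\lambda$. Lemma 7 with $a(g)=f(g)e^{h(g)}$ therefore gives
$$\pi(\mathcal S_Gf)\equiv\pi\big(\mathcal S_M(f|_M)\big)\pmod\Delta.$$

Over $E$, the map $j$ is a cocharacter of $L$ with centralizer $T_M$. So $T_M$ lies in a Borel subgroup of $L_E$, and it is conjugate to $T$ under $L(E)$. This gives a bijection $\Theta(T)\to\Theta(T_M)$ commuting with $\sigma^d$ and with $\pi$.

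The element $\pi(\mathrm N\theta)=\sum_{i<r(\theta)}\sigma^i(\pi\theta)$ depends only on $r(\theta)$ and $\pi\theta$. Hence $\pi(\mathcal E_T)=\pi(\mathcal E_{T_M})$, and
$$\pi\big(\mathcal S_M(f|_M)\big)\equiv\pi(\mathcal E_{T_M})\,P\pmod\Delta$$
for some $P\in R[X_*(L^{ab})]$.

Since $S$ is central in $L$, the map $\pi$ is injective on $X_*(S)=X_*(T_M)^\sigma$. Discarding the terms of $P$ outside $\pi X_*(S)$ preserves the congruence and proves the lemma. ∎

**Proof of Theorem 1.** Suppose $\bar\nu(K_x)\ne1$. Take $j$ from Proposition 6, so that $x\in X^j(F)$. Work with coefficients in $A=R/\Delta R$ and with the group $M=Z_G(j)$ acting on $X^j$.

Let $y\in X^j(F)$. By Lemma 5, some $\theta\in\Theta(T_M)$ lies in $T_M(y)$. This group is defined over $F$, so it also contains $\mathrm N\theta$. Since $\chi_y$ is defined over $F$,
$$\langle\chi_y,\mathrm N\theta\rangle=r(\theta)\langle\chi_y,\theta\rangle\in d\mathbb Z.$$
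As $q^d=1$ in $A$, formula (3) shows that $I_y\circ(1-e^{\mathrm N\theta})=0$. By Lemma 8 and (4),
$$I_y\big((f|_M)\Phi\big)=0.$$

This holds for every $y\in X^j(F)$. By Lemma 4, $(f|_M)\Phi$ vanishes on $X^j(F)$. By (5), $(f\Phi)(x)\in\Delta R$. The last assertion follows from (1) and (2). ∎

## 5. Necessity and optimality

The next lemma uses the rank-one reduction familiar from Knop's work [Kn].

**Lemma 9.** *Work over an algebraically closed field of characteristic zero. Let $J$ be a closed subgroup of a reductive group $M$, and $\mathcal C$ a conjugacy class of cocharacters of $M$. Let $\Omega$ be the set of Borel subgroups $B'$ such that $B'\cap J$ contains a member of $\mathcal C$. If $\Omega$ is dense in the flag variety $\mathcal B$, then $\Omega=\mathcal B$.*

*Proof.* A torus contains only finitely many members of $\mathcal C$. So the members lying in any closed connected subgroup form finitely many conjugacy classes under that subgroup. In particular, $\Omega$ is a finite union of sets $J^0\mathcal B^\theta$. It is therefore constructible, and its interior $\Omega^\circ$ is nonempty.

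Let $P$ be a parabolic subgroup of semisimple rank one. Suppose that the line $\mathcal B_P\cong\mathbb P^1$ of Borel subgroups of $P$ meets $\Omega^\circ$. Put $J'=(J\cap P)^0$. For some $\theta\in\mathcal C$ lying in $J'$, the set $J'\mathcal B_P^\theta$ is infinite.

If $\theta$ acts trivially on the line, then $\mathcal B_P\subset\Omega$. Otherwise the image of $J'$ in $\mathrm{PGL}_2$ strictly contains the image of $\theta$, so it is a Borel subgroup or all of $\mathrm{PGL}_2$. Each of its orbits then contains a $\theta$-fixed point, and again $\mathcal B_P\subset\Omega$.

The union of the lines of a given type that meet $\Omega^\circ$ is open. It therefore equals $\Omega^\circ$. Any two points of $\mathcal B$ are joined by a chain of such lines, so $\Omega^\circ=\mathcal B$. ∎

**Lemma 10.** *Let a reductive group $M$ over $\bar{\mathbb Q}$, with Borel subgroup $B_M=TN_M$, act on an affine variety $X$. Let $x\in X(\bar{\mathbb Q})$, $Z=\overline{xM}$ and $\Lambda=X_*(T)$.*

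*(a) For generic $z\in xM$, the lattice $X_*(T(z))$ is a fixed saturated sublattice $\Lambda_0\subset\Lambda$. Every element of $\Lambda_0$ has an $M$-conjugate in $(B_M)_x$.*

*(b) There is a number field of definition, splitting $T$, such that at almost all of its completions $F$ the following holds. Let $A$ be a ring in which $q=1$, and $f$ an element of the spherical Hecke algebra of $M$ over $A$. If $f\,1_{X(O)}$ vanishes on $Z(F)$, then $\mathcal S_Mf$ maps to zero in $A[\Lambda/\Lambda_0]$.*

*Proof.* (a) Every $N_M$-invariant rational function on $Z$ is a quotient of regular invariants, because its ideal of denominators contains a nonzero invariant. By Rosenlicht's theorem, we can therefore choose $N_M$-invariant regular $T$-eigenfunctions $\phi_1,\dots,\phi_m$ that separate the orbits in a dense invariant open set $Z^\circ$ and do not vanish there. Let $\chi_i$ be their weights and $T_0=\bigcap\ker\chi_i$.

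For $z\in Z^\circ$ we have $T(z)\subset T_0$. Conversely, every $t\in T_0$ with $zt\in Z^\circ$ lies in $T(z)$. So $T(z)$ is open in $T_0$, and we take $\Lambda_0=X_*(T_0)$.

An element of $\Lambda_0$ lifts to a conjugate cocharacter of $(B_M)_z$ for generic $z$. Lemma 9 with $J=M_x$ gives the last assertion.

(b) Fix $z\in Z^\circ$ and a number field over which all these objects are defined. The orbit $zN_M$ is closed in $X$. The map $N_M\to zN_M$ has a section, since it is a unipotent torsor over an affine variety. So at almost all places the $\phi_i$ are integral, the $\phi_i(z)$ are units, and $zN_M(F)\cap X(O)=zN_M(O)$.

Put $a(\lambda)=I_z(\varpi^\lambda1_{X(O)})\in A$. By (3), this is a function on $\Lambda/\Lambda_0$. We have $a(0)=1$. Evaluating the $\phi_i$ shows that $a(\lambda)=0$ unless all $\langle\chi_i,\lambda\rangle\ge0$.

Order $\Lambda/\Lambda_0$ lexicographically by the $\chi_i$. Suppose the image $\sum b_\lambda e^\lambda$ of $\mathcal S_Mf$ is nonzero, and let $\lambda_0$ be the largest element of its support. By (4),
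$$0=I_z\big(\varpi^{-\lambda_0}(f\,1_{X(O)})\big)=\sum_\lambda b_\lambda\,a(\lambda-\lambda_0)=b_{\lambda_0},$$
a contradiction. ∎

**Proof of Theorem 2(a).** Theorem 1 gives one direction. Suppose that (B) fails at $(x,B)$ over $\bar{\mathbb Q}$.

The group $B_x$ is the semidirect product of a diagonalizable group and a unipotent group. So it contains an element $s$ of $p$-power order, for some prime $p$, with $\nu(s)\neq1$. Choose a maximal torus $T\subset B$ containing $s$. Put $M=Z_G(s)^0$ and $B_M=B\cap M$.

Apply Lemma 10. By part (a), $\Lambda_0$ contains no element of $\Theta(T)$. Hence
$$\prod_{\theta\in\Theta(T)}(1-e^\theta)\ne0\quad\text{in the domain }\mathbb F_p[\Lambda/\Lambda_0].$$

Let $v\nmid p$ split completely in a sufficiently large number field, and omit finitely many such $v$. Then $s\in T(O)$ and $p\mid q-1$. By (2), and by (6) for both $G$ and $M$, the product above is the image of $\mathcal S_M(\mathfrak H|_M)$. Lemma 10(b) gives $y\in Z(F)\subset X^s(F)$ with
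$$\big((\mathfrak H|_M)\Phi_v\big)(y)\not\equiv0\pmod p.$$

The fixed points of $s$ on $G(F)/K$ are $M(F)/M(O)$. Indeed, if $tnK$ is fixed, then $nN(O)$ is stable under conjugation by $s$. Since $N(O)$ is pro-$\ell$, this coset contains an element of $N(F)^s=N_M(F)$.

All other $\langle s\rangle$-orbits have size divisible by $p$, so $(\mathfrak H\Phi_v)(y)\not\equiv0\pmod p$. But $s\in K_y$, so $p$ divides $|\bar\nu(K_y)|$. Thus (1) fails over $\mathbb Z_p$. ∎

**Proof of Theorem 2(b).** Theorem 1 gives the inclusion $\supset$.

For the other inclusion, conjugate so that $\mu$ lies in $T\subset B$ and its image is a maximal torus of $B_x$. Put $M=Z_G(\mu)$. Then $\mu$ fixes $xM$ pointwise, and every cocharacter of $(B\cap M)_x$ is a multiple of $\mu$. Lemma 10(a) gives $\Lambda_0=\mathbb Z\mu$.

Take $v$ completely split as above, and put $A=R/(q-1)$. Suppose $f$ satisfies the norm relation. Every $y\in X^\mu(F)$ has $\bar\nu(K_y)=C(k)$, so $f\Phi_v$ vanishes modulo $q-1$ on $X^\mu(F)$. By (5), Lemma 10(b) and (6), the element $1-e^\mu$ divides $\mathcal S_Gf$ in $A[\Lambda]$.

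By (6) and the Cartan decomposition, $\mathcal S_G$ is an isomorphism from $\mathcal H_A$ onto the Weyl invariants $A[\Lambda]^W$. Hence $1-e^\theta$ divides $\mathcal S_Gf$ for every $\theta\in\Theta(T)$.

Distinct $\theta,\theta'\in\Theta(T)$ are not proportional, since $\nu\theta=\nu\theta'$ is nontrivial. So $1-e^{\theta'}$ is not a zero divisor in $A[\Lambda/\mathbb Z\theta]$. Dividing successively gives $\mathcal S_Gf=\mathcal E_TP$. Since $\mathcal E_T$ is $W$-invariant and not a zero divisor, $P$ is $W$-invariant. Therefore $f\in(\mathfrak H,q-1)$. ∎

## 6. Proof of Theorem 3

### 6.1. Comparison with Shah's criterion

Write points of $X=Y\times^HG$ as $[y,g]=[yh^{-1},hg]$, and put $\phi=1_{Y(O)}$. By [S1, §3.2 and §3.5], a zeta element exists if and only if
$$\sum_{h\in H(O)\backslash H(F)}\mathfrak H(hg)\,\phi(yh^{-1})\ \in\ \big|\bar\nu\big(K\cap g^{-1}H(F)_y\,g\big)\big|\,R\tag{7}$$
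for all $y\in Y(F)$ and $g\in G(F)$.

The variety $X$ is affine, and $Y\times G\to X$ is an $H$-torsor. Let $\Phi$ be the characteristic function of the image of $Y(O)\times K$, which is compact and open.

This function is stable. Indeed, suppose $[y,\kappa]$ is $F$-rational with $y\in Y(O)$ and $\kappa\in K^u$. Lang's theorem for $H$ gives $h\in H(O^u)$ with $h\kappa\in K$. Then $yh^{-1}$ is both rational and integral. In the global setting, Lang's theorem also shows that $\Phi=1_{X(O)}$ at almost all places.

We have $\Phi([y,g])=\sum_h1_K(hg)\phi(yh^{-1})$. Hence the sum in (7) equals $(\mathfrak H^t\Phi)([y,g])$, where $\mathfrak H^t(g)=\mathfrak H(g^{-1})$. The group in (7) is $K_{[y,g]}$, and $\mathfrak H^t\Phi$ is supported on points of the form $[y,g]$. So (7) is exactly (1) for $\mathfrak H^t$.

Finally, $\mathfrak H^t$ is the Hecke polynomial of $\mu^{-1}$, and (B) is unchanged by inverting $\mu$. Theorem 1 now gives the zeta element.

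### 6.2. Verification of (B)

Work over an algebraically closed field. Suppose that a semisimple $s\in H$ with $\nu(s)\ne1$ fixes $y\in Y$ and a point of the flag variety of $G_0$. We must find a conjugate of $\mu$ in $H$ fixing both.

Write $V(a)$ for the $a$-eigenspace of $s$ on a space $V$. Each member of an $s$-stable flag is the sum of its intersections with the eigenspaces.

Call a cocharacter *elementary* if it has the form $t\mapsto1+(t-1)\,v\otimes\varphi$ with $\varphi(v)=1$. It preserves a complete flag $\mathcal F_\bullet$ if $v\in\mathcal F_i$ and $\varphi(\mathcal F_{i-1})=0$ for some $i$.

**(i).** For a complete flag in $V_1\oplus V_2$, let $J_b$ be the set of indices at which $\mathcal F_\bullet\cap V_b$ jumps. Suppose $i\in J_1\setminus J_2$, and choose $v\in\mathcal F_i\cap V_1$ outside $\mathcal F_{i-1}$. Then $v\notin\mathcal F_{i-1}+V_2$, so we can choose $\varphi$ killing this sum. Thus:

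> $(\dagger)$ If $J_1\not\subset J_2$, and in particular if $\dim V_1>\dim V_2$, then an elementary cocharacter of $\mathrm{GL}(V_1)$ preserves the flag.

When the dimensions are equal, the only remaining case is $J_1=J_2$. But $\det s|_{V_b}$ is the product of the eigenvalues of $s$ on $\mathcal F_i/\mathcal F_{i-1}$ for $i\in J_b$. So this case would force $\nu(s)=1$.

**(ii), (iii).** Let $H=\mathrm{GL}(V)$, and choose an eigenvalue $a\ne1$ of $s$. The two flags induce two complete flags on $V(a)$, and these have a common adapted basis. Take an elementary cocharacter that is diagonal in this basis and trivial on the other eigenspaces. It fixes both flags and $y$.

**(iv).** Let $H=\mathrm{GL}(V)$ act on $\tilde V=V\oplus V^*\oplus\mathbf 1$. For $a\neq1$ we have $\tilde V(a)=V(a)\oplus V(a^{-1})^*$.

Suppose $\dim V(a)>\dim V(a^{-1})$ for some $a$, and apply $(\dagger)$ to $\tilde V(a)$. The resulting cocharacter also preserves the dual flag on $\tilde V(a^{-1})$, and it is trivial on the other eigenspaces.

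Otherwise, $\det s\ne1$ forces $V'=V(-1)$ to have odd dimension $r$. We need an elementary cocharacter of $\mathrm{GL}(V')$ preserving an isotropic flag $\mathcal F_1\subset\dots\subset\mathcal F_{r-1}$ in $V'\oplus V'^*$. By Lemma 9 we may assume that $\mathcal F_{r-1}$ meets $V'$ and $V'^*$ trivially.

The two maximal isotropic spaces containing $\mathcal F_{r-1}$ lie in opposite families. Since $r$ is odd, so do $V'$ and $V'^*$, and two members of one family meet in odd dimension. Hence one of the two spaces contains a nonzero $v\in V'$, and the other contains a nonzero $\varphi\in V'^*$.

These vectors span $\mathcal F_{r-1}^\perp/\mathcal F_{r-1}$, so we may scale them to have $\varphi(v)=1$. The corresponding elementary cocharacter fixes $\mathcal F_{r-1}$ pointwise.

**(v)–(vii).** Let $V=\bigoplus V_i$ be the sum of the standard symplectic representations of the factors of $H$. The spaces $V(a)$ and $V(\nu(s)/a)$ are dual to each other.

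For each pair with $a\neq\nu(s)/a$, let the cocharacter act by $t$ on one space and by $1$ on the other. Choose $1$ on $V(1)$, which is possible because $\nu(s)\ne1$. Then $y$ is fixed.

It remains to treat the nondegenerate spaces $V(a)$ with $a^2=\nu(s)$. On each we need a Siegel cocharacter preserving the summands $V_i(a)$ and the induced flags. By Lemma 9 we may assume that these flags are generic.

In (vii), all the spaces $\mathcal F_{2i}$ are then nondegenerate. So $V(a)$ is the orthogonal sum of the planes $\mathcal F_{2i}\cap\mathcal F_{2i-2}^\perp$, each with one marked line. On each plane take a Siegel cocharacter preserving that line.

In (v) and (vi), $V(a)$ is a sum of $r'\le3$ of the planes $V_i$. Write $\mathcal F_1=\langle\sum v_i\rangle$ and $\mathcal F_2=\langle\sum v_i,\sum w_i\rangle$ with $v_i,w_i\in V_i$. By genericity, the pairings $\delta_i=\langle v_i,w_i\rangle$ are nonzero.

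For a scalar $b$, let $\theta_b(t)$ act by $t$ on each $v_i$ and by $1$ on each $w_i+bv_i$. It preserves $\mathcal F_1$ and $\mathcal F_2$. If $r'\le2$ this suffices, and in (vi) we choose $b$ so that $\theta_b$ also preserves the extra generic line coming from the $\mathrm{GL}_2$ factor of $G_0$.

If $r'=3$, then $\sum\delta_i=0$. Choose a nonconstant triple $(x_i)$ with $\sum x_i\delta_i=0$. The vectors $\sum x_iv_i$ and $\sum x_iw_i$ form a basis of $\mathcal F_2^\perp/\mathcal F_2$. So a generic $\mathcal F_3$ has the form
$$\mathcal F_3=\mathcal F_2+\Big\langle\sum x_i(w_i+bv_i)\Big\rangle$$
for some $b$, and $\theta_b$ preserves it. This completes the proof of Theorem 3. ∎

### 6.3. The hypothesis of Theorem 2(b)

In (iii), take the two opposite coordinate flags and $y=(0,1,\dots,1)$. Their common stabilizer is the image of $\mu$.

In (ii), take the first of these flags on $V$. On $V\oplus\langle e\rangle$, take the flag that begins with $\langle y+e\rangle$ and induces the opposite flag on the quotient. The stabilizer is the same.

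In (v) and (vi), suppose $Y$ contains $V_i$. Take generic flags on $V$, the cocharacter $\theta_b$ above, and $y=w_i+bv_i$. A torus of the stabilizer containing $\theta_b$ is diagonal in the basis $\{v_j,\,w_j+bv_j\}$. It preserves $\mathcal F_1$, so it has a single eigenvalue on all the $v_j$. The similitudes are equal, so it has a single eigenvalue on all the $w_j+bv_j$. This second eigenvalue is $1$, because the torus fixes $y$. Hence the torus is the image of $\theta_b$.

## References

- [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- [Bo] R. Boumasmoud, *General horizontal norm compatible systems on unitary Shimura varieties*, arXiv:2106.12540.
- [Ca] W. Casselman, *The unramified principal series of p-adic groups I*, Compositio Math. 40 (1980).
- [CFL] L. Cai, Y. Fan, S. Lai, *Euler systems and relative Satake isomorphism*, arXiv:2410.18392.
- [Co] C. Cornut, *An Euler system of Heegner type*, preprint, 2018.
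- [G1] A. Groutides, *On Rankin–Selberg integral structures and Euler systems for* $\mathrm{GL}_2\times\mathrm{GL}_2$, arXiv:2407.01377.
- [G2] A. Groutides, *On integral aspects of Asai periods and Euler systems for* $\mathrm{Res}_{E/\mathbf Q}\mathrm{GL}_2$, arXiv:2409.17888.
- [G3] A. Groutides, *Euler systems for GSp(4) over imaginary quadratic fields*, arXiv:2511.21384.
- [GS] A. Graham, S. W. A. Shah, *Anticyclotomic Euler systems for unitary groups*, Proc. Lond. Math. Soc. 127 (2023).
- [HJS] C.-Y. Hsu, Z. Jin, R. Sakamoto, *Euler systems for* $\mathrm{GSp}_4\times\mathrm{GL}_2$, arXiv:2011.12894.
- [Kn] F. Knop, *On the set of orbits for a Borel subgroup*, Comment. Math. Helv. 70 (1995).
- [LS] S. Lai, C. Skinner, *Anti-cyclotomic Euler system of diagonal cycles*, arXiv:2408.01219.
- [LSZ] D. Loeffler, C. Skinner, S. L. Zerbes, *Euler systems for GSp(4)*, J. Eur. Math. Soc. 24 (2022).
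- [Ro] M. Rosenlicht, *On quotient varieties and the affine embedding of certain homogeneous spaces*, Trans. Amer. Math. Soc. 101 (1961); *A remark on quotient spaces*, An. Acad. Brasil. Ci. 35 (1963).
- [S1] S. W. A. Shah, *On constructing zeta elements for Shimura varieties*, arXiv:2409.03517.
- [S2] S. W. A. Shah, *Horizontal norm compatibility of cohomology classes for* $\mathrm{GSp}_6$, arXiv:2409.03738.
- [S3] S. W. A. Shah, *Explicit Hecke descent for special cycles*, arXiv:2310.01677.
- [SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes II*, Lecture Notes in Math. 152.
- [SV] Y. Sakellaridis, A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017).
- [TV] D. Treumann, A. Venkatesh, *Functoriality, Smith theory, and the Brauer homomorphism*, Ann. of Math. 183 (2016).
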